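\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Periodic points and regularizable maps on families of abelian varieties}
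\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Favre and Kuznetsova proved that an automorphism of a family of abelian varieties over the disk, acting on cohomology without cyclotomic factor, is regularizable exactly when the family does not degenerate. We give a short proof that uses no dynamical degrees, no N\'eron models and no semi-stable reduction. The gradient inequality of {\L}ojasiewicz bounds the ramification of the curves of periodic points independently of the period. As torsion points are periodic, the monodromy is finite.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent {\bf Regularizable maps}.
A birational self-map of a projective variety is called regularizable when it becomes an automorphism on some other projective model. To rule this out one has to control all models at once. The usual way is to study a birational invariant such as the growth of degrees, see~\cite{DF01,BC16} for surfaces, and~\cite{Kuz26} for a recent comparison of several notions of regularizability. Favre and Kuznetsova~\cite{FK25} applied this method to families of abelian varieties. We reprove their main theorem by looking at periodic points instead.

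\medskip

\noindent {\bf The criterion of Favre and Kuznetsova}.
We keep the conventions of~\cite{FK25}. Let $\DD$ be the unit disk and $\DD^*=\DD\setminus\{0\}$. Given a map $\pi\colon\X\to\DD$, put $X_t=\pi^{-1}(t)$ and $\X^*=\X\setminus X_0$. We call $\pi$ a \emph{family of polarized abelian varieties} of dimension $g$ when $\X$ is a connected complex manifold equipped with a relatively ample line bundle $\cL$, the map $\pi$ is holomorphic and proper, and $\X^*\to\DD^*$ is a submersion whose fibers are abelian varieties of dimension $g$. No section is assumed to exist. If $\pi$ is a submersion everywhere, so that $X_0$ is an abelian variety too, the family is called \emph{smooth}.

The family is \emph{not degenerating} if it has a smooth base change. This means that there are an integer $m\ge1$, a smooth family $\varpi\colon\Y\to\DD$, and a meromorphic map $\varphi\colon\Y\dto\X$ that is holomorphic on $\Y^*$ and maps $Y_s$ isomorphically onto $X_{s^m}$ for all $s\ne0$.

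Let $f\colon\X\dto\X$ be a bimeromorphic map with $\pi\circ f=\pi$. It restricts to an automorphism of $\X^*$ (Lemma~\ref{lem:weil}), and we write $f_t=f|_{X_t}$. The eigenvalues of $f_t^*$ on $H^1(X_t,\ZZ)$ do not depend on $t\neq 0$. One says that $f$ is \emph{regularizable} if there are a family of polarized abelian varieties $\X'\to\DD$ and a bimeromorphic map $\psi\colon\X'\dto\X$ over $\DD$, biholomorphic over $\DD^*$, such that $\psi^{-1}\circ f\circ\psi$ is an automorphism of $\X'$.

\begin{Theorem}[Favre--Kuznetsova]\label{thm:main}
Let $\pi\colon\X\to\DD$ be a family of polarized abelian varieties, and $f\colon\X\dto\X$ a bimeromorphic map with $\pi\circ f=\pi$.
\begin{enumerate}
\item When the family is not degenerating, $f$ is regularizable.
\item When $f$ is regularizable and none of the eigenvalues of $f_t^*$ on $H^1(X_t,\ZZ)$ is a root of unity, the family is not degenerating.
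\end{enumerate}
\end{Theorem}

The difficult part is (2), and the only earlier proof we know is the original one. It applies semi-stable reduction, and then compares the dynamical degrees of $f$ on $X_t$, on the components of $X_0$, and on the central fiber of the N\'eron model. This requires the birational invariance of dynamical degrees~\cite{DS05}, the product formula of~\cite{DN11}, estimates for invariant subvarieties and exceptional divisors, and the computation of all dynamical degrees on semi-abelian varieties.

\medskip

\noindent {\bf Curves of fixed points}.
We replace these tools by the following statement, in which abelian varieties play no role.

\begin{Theorem}\label{thm:fixed}
Let $\X$ be a connected complex manifold, and $\pi\colon\X\to\DD$ a proper surjective holomorphic map which is a submersion over $\DD^*$. There is an integer $M$, depending only on $\pi$, with the following property. Let $F\colon\X\to\X$ be a holomorphic map such that $\pi\circ F=\pi$ and
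\begin{equation}\label{eq:nondeg}
|\det(\id-dF_t(x))|\ge1\quad\text{for all $t\neq0$ and all $x\in\Fix(F_t)$.}
\end{equation}
Then $\Fix(F)\cap\X^*$ is a finite unramified cover of $\DD^*$. Each of its connected components has degree $e\le M$, and equals $\gamma(\DD^*)$ for a holomorphic map $\gamma\colon\DD\to\X$ with $\pi(\gamma(s))=s^e$.
\end{Theorem}

Here is the whole argument in outline. By~\eqref{eq:nondeg}, a curve of fixed points is still smooth where it meets $X_0$. If $\pi$ vanishes to order $e$ along this curve, the identity $\pi\circ F=\pi$ forces \emph{all} partial derivatives of $\pi$ to vanish along it to order at least $e-1$. The {\L}ojasiewicz inequality $|\pi|^{1-1/M}\le C\|d\pi\|$ then gives $e\le M$. Under the assumptions of Theorem~\ref{thm:main}~(2) this applies to all iterates of $f$ with the same $M$, so one base change makes all periodic points single-valued. Among them are the torsion points. The monodromy is therefore trivial after this base change, and the period matrix extends across the origin.

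\medskip

\noindent {\bf Further remarks}.
We have not found Theorem~\ref{thm:fixed}, or its application to Theorem~\ref{thm:main}, in the literature. The other ingredients are known. Reading {\L}ojasiewicz exponents on arcs is a standard device, see Lejeune-Jalabert and Teissier~\cite{LT08}. So is the relation between torsion and periodic points, see~\cite[\S2.4]{KR15}. The last step is the complex analytic form of the N\'eron--Ogg--Shafarevich criterion~\cite[Theorem~1]{ST68}, whose classical proof by periods can be found in~\cite[Proposition~2.1]{Oh23}. We give it in full, together with the verification that the resulting map $\varphi$ is meromorphic. For the easy statement (1) we follow the quotient construction of~\cite{FK25}. Finally, Fakhruddin~\cite{Fak01} also uses a proper model to get uniform bounds on periodic points: over a $p$-adic field he bounds the periods of rational points, whereas we let the period vary and bound the field of definition.

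\medskip

\noindent {\bf Plan of the paper}.
Theorem~\ref{thm:fixed} is proved in \S\ref{sec:fixed}. In \S\ref{sec:abelian} we recall why a family with single-valued torsion points does not degenerate, and deduce Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ramification of curves of fixed points}\label{sec:fixed}

Throughout this section $\pi\colon\X\to\DD$ is as in Theorem~\ref{thm:fixed}, and $\dim\X=g+1$.

\subsection{The gradient inequality}
We use the following classical fact.

\begin{theorem}[{\L}ojasiewicz]\label{thm:loj}
Let $h$ be a holomorphic function near $p\in\CC^N$ with $h(p)=0$. There exist $0<\theta<1$ and $C>0$ such that $|h|^\theta\le C\|dh\|$ in a neighborhood of $p$.
\end{theorem}

See~\cite{Loj65} or~\cite[Proposition~6.8]{BM88}. These references treat real analytic functions, and the statement above follows by applying them to $|h|^2$.

The inequality remains true when $\theta$ is increased. Since $X_0$ is compact, we can therefore fix an integer $M\ge 2$ such that, in local coordinates near any point of $X_0$,
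\begin{equation}\label{eq:loj}
|\pi|^{1-1/M}\le C\,\|d\pi\|
\end{equation}
for some constant $C$. This integer depends only on $\pi$.

\subsection{Proof of Theorem~\ref{thm:fixed}}
By~\eqref{eq:nondeg} and the implicit function theorem, the map $\Fix(F)\cap\X^*\to\DD^*$ is a local biholomorphism. It is proper, hence a finite unramified cover. Let $S$ be one of its connected components. As $\pi$ is proper, $S$ accumulates at some point $p\in X_0$.

\smallskip

\emph{Step 1: $\Fix(F)$ is a smooth curve near $p$.}
For $x\in\Fix(F)$, let $\chi_x$ be the characteristic polynomial of $dF(x)$ on $T_x\X$. If $x\in X_t$ with $t\ne0$, then $dF(x)$ preserves $T_xX_t$ and is the identity on the quotient line. Thus $\chi_x(1)=0$ and
\[|\chi_x'(1)|=|\det(\id-dF_t(x))|\ge1.\]
Letting $x$ tend to $p$ in $S$, we see that $1$ is a simple root of $\chi_p$. So there are coordinates $(z,w)\in\CC\times\CC^g$ centered at $p$ in which $dF(p)=\diag(1,B)$, with $B-\id$ invertible. Write
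\[F(z,w)=\bigl(z+a(z,w),\,w+b(z,w)\bigr).\]
Since $\partial_wb(0)=B-\id$ and $\partial_zb(0)=0$, the set $\{b=0\}$ is near $p$ the graph of a holomorphic function $w=\eta(z)$ with $\eta'(0)=0$. This graph contains all fixed points close to $p$. Those lying in $S$ accumulate at $p$, so $a(z,\eta(z))$ vanishes identically, and the graph coincides with $\Fix(F)$ near $p$.

Replacing $w$ by $w-\eta(z)$, we may assume that $\Fix(F)=\{w=0\}$ near $p$. The function $\pi(z,0)$ vanishes at $0$, but not identically. After a change of the coordinate $z$ we thus have
\[\pi(z,0)=z^e\quad\text{for some }e\ge1.\]
Neither change affects the matrix of $dF(p)$. We keep the notation $a,b$ in the new coordinates.

\smallskip

\emph{Step 2: $e\le M$.}
Differentiate the identity $\pi(z+a,w+b)=\pi(z,w)$ with respect to $w$ at the fixed point $(z,0)$. This gives
\[\partial_z\pi\cdot\partial_wa+\partial_w\pi\cdot\partial_wb=0\quad\text{at }(z,0).\]
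Here $\partial_z\pi(z,0)=ez^{e-1}$, and $\partial_wb$ is invertible at the origin. Hence $\|d\pi(z,0)\|=O(|z|^{e-1})$, and~\eqref{eq:loj} yields
\[|z|^{e-e/M}=O(|z|^{e-1})\quad\text{as }z\to0.\]
Therefore $e\le M$.

\smallskip

\emph{Step 3: $S$ has degree $e$.}
For small $\varepsilon$, the punctured disk $S_\varepsilon=\{w=0,\ 0<|z|<\varepsilon\}$ is open in $\Fix(F)$, and is a cover of degree $e$ of $U=\{0<|t|<\varepsilon^e\}$. It is thus a connected component of $\Fix(F)\cap\pi^{-1}(U)$, and it meets $S$. A connected cover of $\DD^*$ stays connected over $U$, so $S\cap\pi^{-1}(U)=S_\varepsilon$. Hence $S$ has degree $e$, and there is a biholomorphism $\gamma\colon\DD^*\to S$ with $\pi(\gamma(s))=s^e$. Since $\gamma(s)\to p$ as $s\to0$, it extends holomorphically to $\DD$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Families of abelian varieties and torsion points}\label{sec:abelian}

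The first two subsections contain standard material with no dynamical content, which we prove for completeness. Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}.

\subsection{Two extension lemmas}
The first lemma is the analytic version of Weil's extension theorem.

\begin{lemma}\label{lem:weil}
Let $\varpi\colon\Y\to T$ be a proper holomorphic submersion onto a Riemann surface whose fibers are complex tori. A meromorphic map $h$ from a complex manifold to $\Y$ is holomorphic as soon as $\varpi\circ h$ is.
\end{lemma}

\begin{proof}
The claim is local. We may assume that the source is a ball, and that $T$ is a small disk, so that the universal cover of $\Y$ is $\CC^g\times T$. The indeterminacy locus has codimension at least $2$, so its complement in the ball is simply connected. On this complement $h$ lifts to $\CC^g\times T$, and the lift extends to the ball by Hartogs' theorem.
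\end{proof}

The second lemma will show that the graph of a certain map extends across the central fiber.

\begin{lemma}\label{lem:closure}
Let $\Gamma$ be a connected closed submanifold of $\PP^N\times\DD^*$ of dimension $g+1$, with fibers $\Gamma_s$ of dimension $g$. Suppose there are holomorphic maps $\rho_j\colon\DD\to\PP^N$, $j\ge1$, such that $\{\rho_j(s)\}_j$ is a dense subset of $\Gamma_s$ for every $s\ne0$. Then the closure of $\Gamma$ in $\PP^N\times\DD$ is analytic.
\end{lemma}

\begin{proof}
Lift each $\rho_j$ to a holomorphic map $\DD\to\CC^{N+1}\setminus\{0\}$. A form $P$ of degree $d$ vanishes on $\Gamma_s$ if and only if $P(\rho_j(s))=0$ for all $j$. This is a linear system in $P$ whose coefficients are holomorphic on all of $\DD$. Its rank is maximal outside a countable set, so we can pick $s_0\ne0$ at which the rank is maximal for every $d$. By Cramer's rule, each solution at $s_0$ is the value of a solution $P_s$ that depends holomorphically on $s\in\DD$.

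The common zeros of all these $P_s$ form an analytic set $W\subset\PP^N\times\DD$ with $W\supset\Gamma$ and $W_{s_0}=\Gamma_{s_0}$. Let $W'$ be an irreducible component of $W$ containing $\Gamma$. Its fiber over $s_0$ has dimension $g$, so $\dim W'=g+1$. The set $W'\setminus\{s=0\}$ is irreducible and dense in $W'$, and equals $\Gamma$ for reasons of dimension. Hence $W'$ is the closure of $\Gamma$.
\end{proof}

\subsection{Torsion sections and periods}
Let $\pi\colon\X\to\DD$ be a family of polarized abelian varieties of dimension $g$. An \emph{$m$-section} is a holomorphic map $\sigma\colon\DD\to\X$ with $\pi(\sigma(s))=s^m$. Suppose an $m$-section $\sigma_0$ is given. For $s\neq0$, denote by $A_s$ the abelian variety $X_{s^m}$ with origin $\sigma_0(s)$. An $m$-section $\sigma$ is \emph{torsion} if there is $k\ge1$ such that $k\,\sigma(s)=0$ in $A_s$ for all $s\neq0$.

\begin{proposition}\label{prop:nos}
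Suppose that for every $s\neq0$, each torsion point of $A_s$ is the value at $s$ of a torsion $m$-section. Then the family is not degenerating.
\end{proposition}

\begin{proof}
The lattices $\Lambda_s=H_1(A_s,\ZZ)$ form a local system on $\DD^*$. The torsion subgroup of $A_s$ is $\Lambda_s\otimes\QQ/\ZZ$, and a torsion $m$-section is locally constant in this description. The monodromy thus acts trivially on $\Lambda_s\otimes\QQ/\ZZ$. In other words it is congruent to the identity modulo every integer, so it is the identity.

We can then choose a basis of $\Lambda_s$, symplectic for the polarization, which is single-valued on $\DD^*$. Let $(Z(s)\ D)$ be the normalized period matrix in this basis, see~\cite[\S8.1]{BL04}. Here $D$ is a constant integral diagonal matrix, and $Z$ is a holomorphic map from $\DD^*$ to the space $\HH_g$ of symmetric matrices with positive definite imaginary part. For $v\in\RR^g\setminus\{0\}$, the function ${}^tvZ(s)v$ takes its values in the upper half-plane, which is biholomorphic to a disk. By Riemann's extension theorem and the maximum principle, it extends to $\DD$ with values in the open upper half-plane. It follows that $Z$ extends to a holomorphic map $\DD\to\HH_g$. Hence
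\[\Y=(\CC^g\times\DD)\big/\bigl(Z(s)\ZZ^g+D\ZZ^g\bigr)\]
is a smooth family over $\DD$, polarized by the line bundle of theta functions, see~\cite[\S8.7]{BL04}. The group isomorphisms $Y_s\simeq A_s$ define a holomorphic map $\varphi\colon\Y^*\to\X$.

It remains to see that $\varphi$ is meromorphic along $Y_0$. For this we may shrink the disks, and assume that both families are embedded in the product of a projective space with their base. The Segre embedding turns the graph of $\varphi$ into a connected closed submanifold $\Gamma\subset\PP^N\times\DD^*$. Over $\DD^*$, each torsion $m$-section $\sigma$ equals $\varphi\circ\tau$, where $\tau(s)$ is the class of $Z(s)\alpha+D\beta$ for some $\alpha,\beta\in\QQ^g$. Both $\tau$ and $\sigma$ are holomorphic at $0$. Since torsion points are dense in $A_s$, Lemma~\ref{lem:closure} applies to the pairs $(\tau,\sigma)$. The closure of the graph of $\varphi$ is thus analytic. It is proper over $\Y$, so $\varphi$ is meromorphic.
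\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

(1) Let $\varpi\colon\Y\to\DD$ and $\varphi\colon\Y\dto\X$ be a smooth base change of order $m$. Then $(\varphi,\varpi)$ is a bimeromorphic map from $\Y$ to $\{(x,s)\in\X\times\DD,\ \pi(x)=s^m\}$. On the latter space, $f$ acts on $x$, the group $\mu_m$ of $m$-th roots of unity acts on $s$, and the two actions commute. By Lemma~\ref{lem:weil}, they induce commuting actions on $\Y$ by automorphisms.

Thus $f$ descends to an automorphism of the normal space $\Y/\mu_m$. This space is proper over $\DD$, and the norm of the polarization of $\Y$ is relatively ample on it. Moreover $\varphi$ induces a bimeromorphic map $\Y/\mu_m\dto\X$ which is an isomorphism over $\DD^*$. Let $\X'\to\Y/\mu_m$ be the canonical resolution of singularities~\cite[Theorem~2.0.1]{Wlo09}. It is an isomorphism over the smooth locus, and every automorphism lifts to it. As the singular locus is compact, it is a finite composition of blow-ups, so $\X'$ carries a relatively ample line bundle. Hence $\X'$ regularizes $f$.

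\medskip

(2) Replacing $\X$ by a family that regularizes $f$ does not affect the conclusion, so we assume that $f$ is an automorphism of $\X$. For $t\neq0$, the map $f_t$ lifts to an affine map of the universal cover of $X_t$. Let $u_t$ be its linear part. The differential of $f_t^n$ at any fixed point is $u_t^n$, and
\[|\det{}_\CC(\id-u_t^n)|^2=\det\bigl(\id-(f_t^*)^n\mid H^1(X_t,\ZZ)\bigr).\]
The right-hand side is an integer, and it is non-zero because no eigenvalue of $f_t^*$ is a root of unity. So $F=f^n$ satisfies~\eqref{eq:nondeg} for every $n\ge1$.

Let $M$ be given by Theorem~\ref{thm:fixed}, and put $m=M!$. For $\gamma$ and $e$ as in that theorem, the maps $s\mapsto\gamma(\zeta s^{m/e})$ with $\zeta^e=1$ are $m$-sections. We obtain:
\begin{itemize}
\item[$(*)$] for all $n\ge1$ and $s\ne0$, each fixed point of $f^n$ in $X_{s^m}$ is the value at $s$ of an $m$-section with image in $\Fix(f^n)$.
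\end{itemize}

Since $\id-u_t$ is invertible, $f_t$ has a fixed point. By $(*)$ there is an $m$-section $\sigma_0$ with image in $\Fix(f)$, which we take as the origin. Then $f$ acts on each $A_s$ as a group automorphism. For every $k$ it permutes the finitely many $k$-torsion points, so any torsion point of $A_s$ is fixed by some iterate $f^n$. By $(*)$, this point lies on an $m$-section with image in $\Fix(f^n)$. That section is torsion, because the fixed points of $f^n$ in $A_s$ form a finite group whose order does not depend on $s$. By Proposition~\ref{prop:nos}, the family is not degenerating. \qed

\begin{remark}
The proof of (2) hardly uses the invertibility of $f$. Let $f\colon\X\to\X$ be a holomorphic map over $\DD$ such that no eigenvalue of $f_t^*$ is zero or a root of unity. Then $(*)$ still holds, and the torsion points of order prime to the topological degree of $f_t$ are periodic. These points are dense and detect the monodromy, which is all that the proof of Proposition~\ref{prop:nos} needs. So the family is again not degenerating.
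\end{remark}

\end{document}
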